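\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\bar D}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the portmanteau inequalities\\[2pt] on the Poisson space}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Bourguin and Peccati bounded the distance between a vector of Poisson functionals and a mixed Poisson--Gaussian vector by six coefficients built from Malliavin operators. We give a short proof, with the same hypotheses, distances and coefficients. The Poisson components are treated all at once, by differentiating a product of commuting operators. One formula treats the Gaussian components in every dimension. The proof needs no discrete Taylor formula and quotes no estimate for the solution of a Stein equation. Its constants are smaller than the original ones and do not depend on the Poisson parameters.}

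\section{Introduction and framework}

\subsection{Overview}

This note gives a simpler proof of the main theorem of Bourguin and Peccati \cite[Theorems 2.1 and 3.1]{BP}. The theorem says how far a vector $(F,G)$ of Poisson functionals is from a vector $(X,N)$, where $X$ has independent Poisson coordinates and $N$ is an independent Gaussian vector. It belongs to the Malliavin--Stein approach of \cite{NP}, and it joins the normal approximations of \cite{PSTU,PZ} to the Poisson approximation of \cite{Pec}.

We keep the outline of \cite{BP}: compare $(F,G)$ with $(F,N)$, compare $(F,N)$ with $(X,N)$, and integrate by parts. The work inside that outline is reduced in three ways.

\begin{itemize}
\item[--] {\it No coordinatewise replacement.} Following \cite{AGG}, the original proof exchanges the Poisson coordinates one at a time. It solves a parametrized Chen--Stein equation for each of them and imports bounds on the solutions. Here one application of the product rule handles all coordinates. The only bound we need holds because an average of shifts is a contraction.

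\item[--] {\it No discrete Taylor formula.} The multivariate expansion \cite[Lemma 3.1]{BP}, which rests on a univariate one from \cite{Pec}, is not needed. For the jumps $0,e_1,\dots,e_d$ there is no remainder, and for every other jump the triangle inequality suffices.

\item[--] {\it One Gaussian argument.} The original proof has one argument for a single Gaussian component and another for several, completed by reference to \cite{PSTU} and \cite{PZ} respectively. Here the two cases share one identity and one integration by parts. They differ only in two derivative bounds, which we prove.
\end{itemize}

We know of no other proof of the full statement. Among later works, Peccati and Th\"ale \cite{PT} consider mixed targets with Gamma components, and Herry \cite{Herry} proves stable limit theorems with conditionally Gaussian or Poisson targets. Pianoforte and Turin \cite{PiTu} obtain multivariate Poisson bounds, again by coordinatewise replacement. Imai \cite{Imai} sets up a Stein equation for a joint normal--Poisson target with smooth test functions, and applies it to random graphs with given degrees. Our two lemmas are forms of the classical generator method; Remark \ref{r:credit} lists their sources.

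Section \ref{ss:frame} fixes the notation, Section \ref{s:main} states the result, and Section \ref{s:proof} proves it. The Appendix recalls the one standard formula of Malliavin calculus that we use.

\subsection{Framework}\label{ss:frame}

Let $\eta$ be a Poisson measure on a Borel space $Z$, with $\sigma$-finite non-atomic control $\mu$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. For a square-integrable functional $A$ of $\eta$, put
\[
D_zA=A(\eta+\delta_z)-A(\eta),\qquad \bD A=-DL^{-1}(A-\E A),
\]
where $L^{-1}$ is the pseudo-inverse of the Ornstein--Uhlenbeck generator. Both operators act on vectors coordinate by coordinate. The functional $A$ belongs to $\dom D$ exactly when $\E\langle DA,DA\rangle<\infty$. Hence a Lipschitz function of finitely many elements of $\dom D$ is again in $\dom D$. The integration by parts formula reads
\begin{equation}\label{e:ibp}
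\E[(A-\E A)B]=\E\langle DB,\bD A\rangle,\qquad A,B\in\dom D .
\end{equation}

For a vector $u$, we write $|u|=\sum_k|u_k|$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$. For functions of $(x,y)\in\Z_+^d\times\R^m$, we write $\Delta_if(x,y)=f(x+e_i,y)-f(x,y)$ and $\partial_j=\partial/\partial y_j$.

\section{Discussion of the main result}\label{s:main}

Let $d,m\ge0$ with $d+m\ge1$; empty sums are zero. We compare two vectors.
\begin{itemize}
\item[--] $H=(X,N)$. Here $X_1,\dots,X_d$ are Poisson with means $\lambda_1,\dots,\lambda_d>0$, the vector $N$ is centered Gaussian in $\R^m$ with a possibly singular covariance $C$, and $X_1,\dots,X_d,N$ are independent.
\item[--] $V=(F,G)$. Here $F_1,\dots,F_d\in\dom D$ are $\Z_+$-valued with $\E F_i=\lambda_i$, and $G_1,\dots,G_m\in\dom D$ are centered.
\end{itemize}
In our notation, the six coefficients of \cite{BP} are
\begin{align*}
\alpha_1&=\sum_i\E\big|\lambda_i-\langle DF_i,\bD F_i\rangle\big|,\qquad
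\alpha_2=\sum_i\E\int_Z|DF_i(DF_i-1)\bD F_i|\,d\mu,\\
\alpha_3&=\sum_{i\ne k}\E\big|\langle DF_k,\bD F_i\rangle\big|
+\sum_{i\ne k}\E\int_Z|DF_k(DF_k-1)\bD F_i|\,d\mu\\
&\qquad+\sum_{k\ne l}\sum_i\E\int_Z|DF_k\,DF_l\,\bD F_i|\,d\mu,\\
\beta&=\E\int_Z|DF|\,|\bD G|\,d\mu,\\
\gamma_1&=\sum_{j,k}\E\big|C_{jk}-\langle DG_k,\bD G_j\rangle\big|,\qquad
\gamma_2=\E\int_Z|DG|^2\,|\bD G|\,d\mu .
\end{align*}
The distances are also those of \cite{BP}; they are recalled in Definition \ref{d:dist}. Set
\[
(d_\star,K)=
\begin{cases}
(d_{TV},\ 3)&\text{if } m=0,\\
(d_{\mathscr H_1},\ \max\{6,1/C\})&\text{if } m=1\text{ and }C>0,\\
(d_{\mathscr H_3},\ 6)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Portmanteau inequality and mixed limits]\label{t:main}\leavevmode
\begin{enumerate}
\item One has
$d_\star(V,H)\le K\{\alpha_1+\alpha_2+\alpha_3+\beta+\gamma_1+\gamma_2\}$.
\item Let $V_n=(F^{(n)},G^{(n)})$ be vectors of the above type, with $\lambda^{(n)}:=\E F^{(n)}\to\lambda$ and $C^{(n)}:={\rm Cov}(G^{(n)})\to C$. Suppose that the six coefficients of $V_n$, computed with $\lambda^{(n)}$ and $C^{(n)}$, tend to zero. Then $d_\star(V_n,H)\to0$, and $V_n$ converges in law to $H$.
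\end{enumerate}
\end{theorem}

\begin{remark}[Constants]
Put $\kappa=\max_i(1-e^{-\lambda_i})(\lambda_i^{-1}+\lambda_i^{-2})$. The cases proved in \cite{BP} are $(d\ge2,\,m=0)$, $(d\ge1,\,m=1)$ and $(d\ge1,\,m\ge2)$. The constants given for them in \cite[Remark 2.4]{BP} are, in that order,
\[
6+\kappa,\qquad 6+\frac{1+2\sqrt{2\pi}}{C}+\kappa,\qquad 11+\kappa .
\]
In each case our $K$ is smaller. The cases $d=0$ and $(d,m)=(1,0)$ are quoted in \cite{BP} from \cite{PSTU,PZ,Pec}, and the proof below covers them too. For $(d,m)=(1,0)$, a constant that decays with $\lambda$ is recovered in Remark \ref{r:one}.
\end{remark}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Preliminaries}

\begin{definition}\label{d:dist}
Let $\mathscr H_1$ be the class of functions $\psi:\Z_+^d\times\R^m\to[-1,1]$ such that each section $\psi(x,\cdot)$ is $1$-Lipschitz for the Euclidean norm. Let $\mathscr H_3$ consist of those $\psi\in\mathscr H_1$ whose sections are $C^3$, with all partial derivatives of orders two and three bounded by $1$. The distances $d_{\mathscr H_1}$, $d_{\mathscr H_3}$ and (for $m=0$) $d_{TV}$ are the suprema of $|\E\psi(V)-\E\psi(H)|$ over $\mathscr H_1$, over $\mathscr H_3$ and over indicator functions, respectively.
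\end{definition}

The three Poisson coefficients are easier to handle together. For $u\in\Z^d$ let
\begin{equation}\label{e:q}
q(u)=\sum_k|u_k(u_k-1)|+\sum_{k\ne l}|u_ku_l|=|u|^2-\sum_ku_k ,
\end{equation}
where the second equality holds because $n(n-1)\ge0$ for every integer $n$. Then
\begin{equation}\label{e:alpha}
\alpha:=\alpha_1+\alpha_2+\alpha_3
=\sum_{i,k}\E\big|\langle DF_k,\bD F_i\rangle-\lambda_i\mathbf 1_{\{i=k\}}\big|
+\E\int_Z q(DF)\,|\bD F|\,d\mu .
\end{equation}

\subsection{Full statement and proof}

\begin{theorem}[Portmanteau inequalities with explicit constants]\label{t:full}
For $V$ and $H$ as in Section \ref{s:main},
\begin{align*}
d_{TV}(V,H)&\le3\alpha &&\text{if } m=0,\\
d_{\mathscr H_3}(V,H)&\le6\alpha+2\beta+\tfrac12\gamma_1+\tfrac16\gamma_2&&\text{if } m\ge1,\\
d_{\mathscr H_1}(V,H)&\le6\alpha+2\beta+C^{-1/2}\gamma_1+C^{-1}\gamma_2&&\text{if } m=1\text{ and }C>0.
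\end{align*}
\end{theorem}

We first prove two identities. Neither involves $\eta$, and both come from the fundamental theorem of calculus.

\begin{lemma}\label{l:P}
Let $\varphi:\Z_+^d\to\R$ be bounded, with $|\Delta_i\varphi|\le a$ for all $i$. There are functions $f_i:\Z_+^d\to[-a,a]$ such that
\begin{equation}\label{e:P}
\varphi(x)-\E\varphi(X)=\sum_i\big[(x_i-\lambda_i)f_i(x)-\lambda_i\Delta_if_i(x)\big].
\end{equation}
\end{lemma}

\begin{proof}
The $\Delta_i$ are commuting bounded operators on $\ell^\infty(\Z_+^d)$, and $I+\Delta_i$ is the shift by $e_i$. For $x\in\Z_+^d$ and $t\in[0,1]$, set
\[
T_t^x=\prod_i(I+t\Delta_i)^{x_i}\,e^{(1-t)\lambda_i\Delta_i},
\qquad\text{so that}\qquad
\frac{d}{dt}T_t^x=\sum_i\big(x_iT_t^{x-e_i}-\lambda_iT_t^x\big)\Delta_i ,
\]
with the convention $T_t^{x-e_i}=0$ when $x_i=0$. The operators $I+t\Delta_i$ and $e^{s\Delta_i}=e^{-s}\sum_n\frac{s^n}{n!}(I+\Delta_i)^n$, $s\ge0$, are averages of shifts. Thus $\|T_t^x\|\le1$, and
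\[
f_i(x)=\int_0^1(T_t^{x-e_i}\Delta_i\varphi)(0)\,dt
\]
is bounded by $a$. Moreover $(T_1^x\varphi)(0)=\varphi(x)$ and $(T_0^x\varphi)(0)=\E\varphi(X)$. Integrating the derivative gives $\varphi(x)-\E\varphi(X)=\sum_i[x_if_i(x)-\lambda_if_i(x+e_i)]$, which is \eqref{e:P}.
\end{proof}

\begin{lemma}\label{l:G}
Let $h\in C^3(\R^m)$ be $1$-Lipschitz, with bounded derivatives up to order three. There are $C^2$ functions $g_j:\R^m\to[-1,1]$ such that
\begin{equation}\label{e:G}
h(y)-\E h(N)=\sum_j\Big[y_jg_j(y)-\sum_kC_{jk}\partial_kg_j(y)\Big].
\end{equation}
They satisfy $|\partial_kg_j|\le b_1$ and $|\partial_k\partial_lg_j|\le b_2$, where one may take
\begin{itemize}
\item[\rm(i)] $(b_1,b_2)=(\frac12,\frac13)$, if the derivatives of $h$ of orders two and three are bounded by $1$;
\item[\rm(ii)] $(b_1,b_2)=(C^{-1/2},2/C)$, if $m=1$ and $C>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y_t=ty+\sqrt{1-t^2}\,N$ and
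\[
g_j(y)=\int_0^1\E\,\partial_jh(Y_t)\,dt .
\]
Then $|g_j|\le1$, and $g_j$ has two bounded continuous derivatives. Each differentiation in $y$ brings out a factor $t$, which proves (i). For $t<1$, Gaussian integration by parts (valid for singular $C$ as well) gives
\begin{equation}\label{e:gibp}
\E[N_j\partial_jh(Y_t)]=\sqrt{1-t^2}\,\sum_kC_{jk}\,\E\,\partial_k\partial_jh(Y_t).
\end{equation}
Hence $\frac d{dt}\E h(Y_t)=\sum_jy_j\E\,\partial_jh(Y_t)-t\sum_{j,k}C_{jk}\E\,\partial_k\partial_jh(Y_t)$, and integration over $[0,1]$ yields \eqref{e:G}.

For (ii), write $g=g_1$. By \eqref{e:gibp},
\[
|g'(y)|=\frac1C\left|\int_0^1\frac{t}{\sqrt{1-t^2}}\,\E[Nh'(Y_t)]\,dt\right|\le\frac{\E|N|}{C}\le C^{-1/2}.
\]
Differentiating \eqref{e:G} gives $Cg''=w-h'$, where $w=g+yg'$. It therefore suffices to show that $|w|\le1$. Since $g\le1$ and $h'\le1$,
\[
yw'=2yg'+y^2g''=2(w-g)+\frac{y^2}{C}(w-h')\ge\Big(2+\frac{y^2}C\Big)(w-1).
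\]
This says that $y^{-2}e^{-y^2/(2C)}(w(y)-1)$ is nondecreasing in $|y|$ on each open half-line. It tends to $0$ at $\pm\infty$, because $w$ grows at most linearly. Hence $w\le1$, and replacing $h$ by $-h$ gives $w\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Let $\psi$ be a test function for the distance under consideration. Then $|\Delta_i\psi|\le a$, with $a=1$ for indicators and $a=2$ otherwise. We may assume that the sections of $\psi$ have three bounded continuous derivatives, since mollification in $y$ preserves $\mathscr H_1$ and approximates $\psi$ uniformly.

\medskip\noindent{\it Step 1: Decomposition.}
Apply Lemma \ref{l:P} to $\varphi(x)=\E\psi(x,N)$, and Lemma \ref{l:G} to each section $\psi(x,\cdot)$. This produces functions $f_i(x)$ and $g_j(x,y)$. By independence, $\E\varphi(X)=\E\psi(H)$. Adding \eqref{e:P} and \eqref{e:G} at the point $V$, we get
\begin{equation}\label{e:dec}
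\begin{split}
\psi(V)-\E\psi(H)={}&\sum_i\big[(F_i-\lambda_i)f_i(F)-\lambda_i\Delta_if_i(F)\big]\\
&+\sum_j\Big[G_jg_j(V)-\sum_kC_{jk}\partial_kg_j(V)\Big].
\end{split}
\end{equation}

\noindent{\it Step 2: Increments.}
For $x,x+u\in\Z_+^d$ and $y,v\in\R^m$, we claim that
\begin{align}
\Big|f_i(x+u)-f_i(x)-\sum_ku_k\Delta_kf_i(x)\Big|&\le3a\,q(u),\label{e:rf}\\
\Big|g_j(x+u,y+v)-g_j(x,y)-\sum_kv_k\partial_kg_j(x,y)\Big|&\le2|u|+\frac{b_2}2|v|^2.\label{e:rg}
\end{align}
The left side of \eqref{e:rf} vanishes for $u\in\{0,e_1,\dots,e_d\}$. For any other $u$, either $u=-e_k$ for some $k$ or $|u|\ge2$, so \eqref{e:q} gives $q(u)\ge\max\{2,|u|\}$. Since $|f_i|\le a$, the left side is then at most $2a+2a|u|\le3a\,q(u)$.

For \eqref{e:rg}, note that $|g_j(x+u,y+v)-g_j(x,y+v)|\le2\cdot\mathbf 1_{\{u\ne0\}}\le2|u|$, and apply the ordinary Taylor formula to $g_j(x,\cdot)$.

\medskip\noindent{\it Step 3: Integration by parts.}
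The functions $f_i$ and $g_j$ are Lipschitz on $\Z_+^d\times\R^m$, because they and their $y$-derivatives are bounded. So $f_i(F)$ and $g_j(V)$ lie in $\dom D$, and \eqref{e:ibp} gives
\[
\E[(F_i-\lambda_i)f_i(F)]=\E\langle Df_i(F),\bD F_i\rangle,\qquad
\E[G_jg_j(V)]=\E\langle Dg_j(V),\bD G_j\rangle .
\]
Now $D_zf_i(F)$ and $D_zg_j(V)$ are the increments of Step 2, with $(x,y)=V$ and $(u,v)=D_zV$. Taking expectations in \eqref{e:dec}, we obtain
\begin{align*}
\E\psi(V)-\E\psi(H)={}&\sum_{i,k}\E\Big[\big(\langle DF_k,\bD F_i\rangle-\lambda_i\mathbf 1_{\{i=k\}}\big)\Delta_kf_i(F)\Big]\\
&+\sum_{j,k}\E\Big[\big(\langle DG_k,\bD G_j\rangle-C_{jk}\big)\partial_kg_j(V)\Big]+R,
\end{align*}
where all expectations exist by the Cauchy--Schwarz inequality, and
\[
|R|\le3a\,\E\int_Zq(DF)\,|\bD F|\,d\mu+\E\int_Z\Big(2|DF|+\frac{b_2}2|DG|^2\Big)|\bD G|\,d\mu .
\]
Since $|\Delta_kf_i|\le2a$ and $|\partial_kg_j|\le b_1$, it follows from \eqref{e:alpha} that
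\[
|\E\psi(V)-\E\psi(H)|\le3a\,\alpha+2\beta+b_1\gamma_1+\frac{b_2}2\gamma_2 .
\]
Inserting the values of $a$, $b_1$ and $b_2$ gives the three inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Part 1 follows from Theorem \ref{t:full}, since $C^{-1/2}\le\max\{1,1/C\}$ for $C>0$.

For Part 2, let $H_n$ be the target vector with parameters $\lambda^{(n)}$ and $C$. Replacing $C^{(n)}$ by $C$ changes $\gamma_1$ by at most $\sum_{j,k}|C^{(n)}_{jk}-C_{jk}|$. As $K$ does not depend on $\lambda^{(n)}$, Part 1 gives $d_\star(V_n,H_n)\to0$. Poisson variables with means $s$ and $t$ can be coupled to differ with probability at most $|s-t|$, so $d_\star(H_n,H)\le2|\lambda^{(n)}-\lambda|\to0$. Thus $d_\star(V_n,H)\to0$. Convergence in law is immediate for $m=0$. For $m\ge1$, small multiples of the sine and cosine of any linear form belong to $\mathscr H_3\subset\mathscr H_1$, so the characteristic functions converge.\qed

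\begin{remark}[Sources]\label{r:credit}
The two lemmas are not new in substance. The functions $f_i$ are, up to sign, the differences of Barbour's immigration--death solution of the Stein equation \cite{B88}, after the time change $t=e^{-s}$. Computing with shift operators in Poisson approximation goes back to Le Cam \cite{LC}; see also \cite{DP}. The functions $g_j$ are, up to sign, the derivatives of the Ornstein--Uhlenbeck solution of Barbour \cite{B90} and G\"otze \cite{Go}. Saving a derivative by \eqref{e:gibp} is a standard device, used for instance in \cite{CM}. The bound $|g''|\le2/C$ is Stein's \cite{St}, and differentiating the Stein equation to get such bounds is developed in \cite{DGV}.

The order of the two comparisons is taken from \cite{BP}, and it matters. Running both semigroups simultaneously would make $f_i$ depend on $y$. Step 3 would then produce the term $\E\int_Z|DG|\,|\bD F|\,d\mu$, which is not among the six coefficients.
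\end{remark}

\begin{remark}[A single Poisson variable]\label{r:one}
For $(d,m)=(1,0)$, the constant $\kappa$ that \cite{BP} quotes from \cite{Pec} tends to zero as $\lambda\to\infty$. Our argument gives this too, with one classical estimate that was not needed above \cite[Lemma 1.1.1]{BHJ}: if $\varphi$ is an indicator and $xf(x)-\lambda f(x+1)=\varphi(x)-\E\varphi(X)$ on $\Z_+$, then $|\Delta f(x)|\le c:=(1-e^{-\lambda})/\lambda$ for $x\ge1$.

The value $f(0)$ does not enter the equation, so we may set $f(0)=f(1)$. By telescoping, the left side of \eqref{e:rf} is then at most $2c(u-1)$ for $u\ge1$, and at most $2c|u|$ for $u\le0$. Both bounds are at most $c\,q(u)$. Step 3 now gives $d_{TV}(F,X)\le c(\alpha_1+\alpha_2)$, and $c\le\kappa$.
\end{remark}

\appendix
\section{Appendix: Malliavin operators}

Every square-integrable functional of $\eta$ has a chaos expansion $A=\E A+\sum_{n\ge1}I_n(p_n)$, with symmetric kernels $p_n\in L^2(\mu^n)$. Multiple integrals of different orders are orthogonal, and $\E[I_n(p_n)I_n(r_n)]=n!\langle p_n,r_n\rangle_{L^2(\mu^n)}$. By definition, $A\in\dom D$ when $\sum_nn\,n!\|p_n\|^2_{L^2(\mu^n)}<\infty$, and $L^{-1}$ multiplies the $n$th term by $-1/n$.

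We use the following standard result \cite[Theorem 5.1]{Last}: a square-integrable $A$ lies in $\dom D$ if and only if the difference $DA$ of Section \ref{ss:frame} lies in $L^2(\mathbb P\otimes\mu)$, and in that case $D_zA=\sum_nnI_{n-1}(p_n(z,\cdot))$ almost everywhere.

It follows that $\bD_zA=\sum_nI_{n-1}(p_n(z,\cdot))$ belongs to $L^2(\mathbb P\otimes\mu)$. If $B\in\dom D$ has kernels $r_n$, both sides of \eqref{e:ibp} are therefore equal to $\sum_{n\ge1}n!\langle p_n,r_n\rangle_{L^2(\mu^n)}$.

\end{document}
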